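\documentclass[10pt,leqno,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathtt{Tr}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\Sent}{\mathtt{Sent}}
\newcommand{\TI}{\mathtt{TI}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\vphi}{\varphi}
\newcommand{\inot}{{\sim}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\dvee}{\mathbin{\dot\vee}}
\newcommand{\corn}[1]{\ulcorner #1\urcorner}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\lnat}{\mathcal{L}_{\mathbb{N}}}
\newcommand{\hype}{\mathbf{HYPE}}
\newcommand{\hya}{\mathbf{HYA}}
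\newcommand{\pa}{\mathbf{PA}}
\newcommand{\kf}{\mathbf{KF}}
\newcommand{\pkf}{\mathbf{PKF}}
\newcommand{\kfl}{\mathbf{KFL}}
\newcommand{\thy}{\mathbf{S}}
\newcommand{\sub}{\mathtt{Sub}}
\newcommand{\subcl}{\mathtt{Sub}_{\mathrm{cl}}}
\newcommand{\subti}{\mathtt{Sub}_{\mathrm{TI}}}

\title{Compositional truth over HYPE without ordinal analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischer, Nicolai and Dopico showed that $\kfl$, an axiomatization of Kripke's
theory of truth in the logic $\hype$, has the same arithmetical theorems as the
classical theory $\kf$. Their proof passes through transfinite induction,
ramified truth and the ordinal analysis of $\kf$. We replace all three by a short
translation of classical proofs into $\hype$, which shows that the two theories
agree on all implications between positive formulas. The same translation gives
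the equivalence of the schematic extensions, provided that the substitution rule
may be applied to transfinite induction for arbitrary formulas, as it is in the
original argument. We also prove that the rule as originally defined, which
admits only provably classical formulas, adds no arithmetical strength.
\end{abstract}

\maketitle

\section{Introduction}

How much mathematics is lost when a theory of truth gives up classical logic? For
Kripke's fixed-point semantics the loss can be measured. The classical
axiomatization $\kf$ has proof-theoretic ordinal $\vphi_{\varepsilon_0}0$, and
its schematic extension $\kf^*$ has ordinal $\Gamma_0$ \cite{fef91,can89}. The
nonclassical $\pkf$ of Halbach and Horsten reaches only $\vphi_\omega0$
\cite{haho06}. Nicolai \cite{nic18} recovered the provably true sentences of
$\kf$ by adding transfinite induction below $\varepsilon_0$ to $\pkf$, and
Castaldo and Stern \cite{cast20} extended this to provably true inferences.
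Fischer, Nicolai and Dopico \cite{fnd20} showed that one can instead add the
conditional of Leitgeb's logic $\hype$ \cite{lei19}. Their main theorem says that
the resulting system $\kfl$ has exactly the arithmetical theorems of $\kf$; see
\cite{fis22} for its philosophical use.

The hard half of that theorem is the lower bound. In \cite{fnd20} it is obtained
by redoing Gentzen's well-ordering proof in $\hype$, using it to define Tarskian
truth predicates at all levels below $\varepsilon_0$, and then invoking the
reduction of $\kf$ to ramified truth due to Feferman and Cantini. The schematic
case calls for a second well-ordering proof, based on the Veblen hierarchy.

In this paper we translate $\kf$-proofs directly into $\kfl$-proofs. The truth
axioms of $\kf$ are implications between positive formulas, and they are provable
in $\kfl$. We show that, for axioms and conclusions of this form, classical logic
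can be eliminated even in the presence of full induction
(Theorem~\ref{thm:transfer}). Together with a two-state model for the upper
bound, this yields the main theorem in a stronger form (Theorem~\ref{thm:main}).
The proof is complete at the end of \S\ref{sec:kfl}. It uses no ordinals, no cut
elimination, and no information about the strength of $\kf$.

The translation is the forcing variant of Friedman's $A$-translation \cite{fri78}
introduced by Coquand and Hofmann \cite{coho99} and developed by Avigad
\cite{avi00}. What we add is its application to truth over $\hype$: the constant
domain law lets the translation pass through universal quantifiers, and hence
through the compositional axioms.

The schematic extension $\kfl^*$ is claimed in \cite{fnd20} to be equivalent to
$\kf^*$. This claim needs a correction. The substitution rule of $\kfl^*$ is
defined only for provably classical formulas, whereas the lower-bound argument
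applies it to transfinite induction for other formulas. If that inference is
allowed, the equivalence follows quickly from our translation
(Theorem~\ref{thm:schem}). If it is not, the claim is false: $\kfl^*$ has no more
arithmetical strength than $\kf$ (Theorem~\ref{thm:collapse}). All references to
\cite{fnd20} are to the arXiv text. We take definitions from it but rely on none
of its results.

\section{HYPE}

\subsection{The calculus}

The logical symbols are $\bot,\neg,\vee,\ra,\forall,=$. We put
$A\wedge B:=\neg(\neg A\vee\neg B)$, $\exists xA:=\neg\forall x\neg A$ and
$\inot A:=A\ra\bot$. To obtain the calculus $\mathbf{G1h}^=_{\mathbf{cd}}$ of
\cite{fnd20}, start from the classical multi-conclusion sequent calculus for
$\bot,\vee,\ra,\forall$, with weakening, contraction, cut, and the initial
sequents $\Ra t=t$ and $s=t,A(s)\Ra A(t)$. Replace the right rule for $\ra$ by
the first rule below, and add the other two:
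\[
\frac{\Gamma,A\Ra B}{\Gamma\Ra A\ra B,\Delta}\qquad\quad
\frac{\Gamma\Ra\neg\Delta}{\Delta\Ra\neg\Gamma}\qquad\quad
\frac{\neg\Gamma\Ra\Delta}{\neg\Delta\Ra\Gamma}.
\]
Applied to $\neg A\Ra\neg A$, the last two rules show that $A$ and $\neg\neg A$
are equivalent. So we have \emph{contraposition}: from $\Gamma\Ra\Delta$ infer
$\neg\Delta\Ra\neg\Gamma$. Contraposing the rules for $\vee$ and $\forall$ gives
the usual rules for $\wedge$ and $\exists$. Thus $\hype$ contains intuitionistic
logic, with $\inot$ as its negation. Since the right rule for $\forall$ allows
side formulas, it also proves the constant domain law
\[
\tag{CD}\forall x(A\vee C)\lra(\forall xA)\vee C
\qquad(x\text{ not free in }C).
\]

\subsection{Semantics}

We use Routley models, as in \cite{spe21}. Such a model has a preordered set
$(W,\le)$ of states with an order-reversing involution $*$. The domain, identity
and the functions are the same at all states, and the extensions of predicates
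increase along $\le$. The symbols $\bot,\vee,\forall$ are evaluated classically
at each state, and
\begin{align*}
w\models\neg A&\quad\text{iff}\quad w^*\not\models A,\\
w\models A\ra B&\quad\text{iff}\quad
  \text{every $v\ge w$ that satisfies $A$ satisfies $B$}.
\end{align*}
It follows that $\wedge$ and $\exists$ are also evaluated classically, and that
truth persists along $\le$. A sequent \emph{holds} in the model if it is
satisfied at every state under every assignment. The calculus is sound.
Persistence justifies the right rule for $\ra$, and the conclusion of a negation
rule says at $w$ what its premiss says at $w^*$.

\subsection{Recapture}

Call $A$ \emph{classical} in a theory over $\hype$ if the theory derives
$\Ra A,\neg A$, or equivalently, by contraposition, $A,\neg A\Ra$. We need the
following elementary facts (cf.~\cite[\S\S2.3--2.4]{fnd20}).

\begin{lemma}\label{lem:recapture}\hfill
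\begin{enumerate}[label=\textup{(\roman*)}]
\item If $C$ is classical, then $C\ra B$ is equivalent to $\neg C\vee B$. In
particular $\inot C$ is equivalent to $\neg C$.
\item If $C$ is classical and $C,A\Ra B$ is derivable, so is
$C,\neg B\Ra\neg A$.
\item Every formula built from $\bot$, equations and classical atoms is
classical.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Cut $C\ra B,C\Ra B$ with $\Ra C,\neg C$. For the converse, $C,\neg C\Ra$
gives $\neg C\vee B,C\Ra B$.

(ii) Contrapose, and cut with $C,\neg C\Ra$.

(iii) From $s=t,\neg s=t\Ra\neg t=t$ and $\neg t=t\Ra$ we see that equations are
classical. The cases of $\bot$ and $\neg$ are immediate. Let $A$ and $B$ be
classical. As $\neg(A\vee B)$ entails both $\neg A$ and $\neg B$, we have
$A\vee B,\neg(A\vee B)\Ra$. By (i) this also covers $A\ra B$. Finally $\neg A$
entails $\neg\forall xA$, so $\Ra A,\neg\forall xA$, and hence
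$\Ra\forall xA,\neg\forall xA$.
\end{proof}

\section{Arithmetic in HYPE}\label{sec:arith}

Let $\lnat$ be the language of arithmetic, with finitely many primitive recursive
function symbols for coding syntax, and let $\lang$ extend it by finitely many
predicates. The theories $\hya(\lang)$ and $\pa(\lang)$ consist of the basic
axioms for the function symbols and the induction axioms
\[
A(0)\wedge\forall x(A(x)\ra A(x+1))\ra\forall xA(x)
\]
for all formulas of $\lang$, over $\hype$ and classical logic respectively.

Throughout this section $\thy$ is a theory over $\hype$ that extends
$\hya(\lang)$. A formula is \emph{arithmetical} if it belongs to $\lnat$. In
\S\ref{sec:schem} arithmetical formulas may also contain a predicate $P$ that is
classical in $\thy$, and everything below applies to that case too. By
Lemma~\ref{lem:recapture}, arithmetical formulas obey classical logic in $\thy$.
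So the theorems of $\pa$, including the coding of finite sets, are available.

We write the formulas of classical theories with
$\bot,\wedge,\vee,\ra,\forall,\exists$, using $\inot$ for negation. Inside
arithmetical formulas the choice between $\neg$ and $\inot$ makes no difference.

\begin{definition}
The \emph{positive} formulas are generated from the atomic formulas, including
$\bot$, by $\wedge,\vee,\forall,\exists$ and by passing from $\psi$ to
$A\ra\psi$ with $A$ arithmetical. A \emph{positive implication} is a sentence
$\forall\vec x(\vphi\ra\psi)$ with $\vphi$ and $\psi$ positive.
\end{definition}

Every arithmetical formula is positive, and we count a positive sentence $\psi$
as the positive implication $0=0\ra\psi$. For an arithmetical formula $y\prec x$,
possibly with parameters, put
\[
\TI(\prec,A):=\forall x\bigl(\forall y(y\prec x\ra A(y))\ra A(x)\bigr)
\ra\forall xA(x).
\]

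\begin{theorem}\label{thm:transfer}
Let $\theta_1,\dots,\theta_n,\theta$ be positive implications. If $\theta$ is
derivable from $\theta_1,\dots,\theta_n$ in $\pa(\lang)$, then
$\thy\vdash\theta_1,\dots,\theta_n\Ra\theta$.

The classical derivation may also use any schemata $\TI(\prec,\cdot)$ all of
whose instances are provable in $\thy$.
\end{theorem}

The last sentence is needed only in \S\ref{sec:schem}. The proof occupies the
rest of this section. All reasoning inside $\thy$ will be intuitionistic, apart
from (CD) and the excluded middle for arithmetical formulas.

\subsection{The translation}

Fix a finite set $\Sigma=\{\vphi_1,\dots,\vphi_m\}$ of positive formulas that is
closed under subformulas and contains $\bot$, $x=y$ and $R(\vec x)$ for each
predicate $R$ of $\lang$. Let $p,q$ range over codes of finite sets. We read $p$
as a finite disjunction of instances of members of $\Sigma$, by putting
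\[
[p]:=\bigvee_{i=1}^m\exists\vec x\,
\bigl(\langle i,\vec x\rangle\in p\wedge\vphi_i(\vec x)\bigr).
\]
Then $\thy$ proves $\inot[\emptyset]$, and $[p]\ra[q]$ for $p\subseteq q$. For
$\vphi\in\Sigma$ it also proves
\begin{equation}\label{eq:key}
\forall q\supseteq p\,\bigl((\vphi\ra[q])\ra[q]\bigr)\ \lra\ \vphi\vee[p].
\end{equation}
From right to left this is clear. From left to right, let $\vphi$ be
$\vphi_i(\vec x)$ and take $q=p\cup\{\langle i,\vec x\rangle\}$, so that
$[q]\lra\vphi\vee[p]$.

For each formula $A$ of $\pa(\lang)$ we define a formula $p\Vdash A$ of $\thy$,
read `$p$ forces $A$':
\begin{align*}
p\Vdash A&:=A\vee[p]\qquad\text{for atomic $A$, including $\bot$},\\
p\Vdash A\wedge B&:=(p\Vdash A)\wedge(p\Vdash B),\\
p\Vdash\forall xA&:=\forall x\,(p\Vdash A),\\
p\Vdash A\ra B&:=\forall q\supseteq p\,\bigl((q\Vdash A)\ra(q\Vdash B)\bigr).
\end{align*}
To force $A\vee B$ is to force $\inot(\inot A\wedge\inot B)$, and to force
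$\exists xA$ is to force $\inot\forall x\inot A$. The translation commutes with
the substitution of terms. By induction on $A$, it is provably monotone: if
$p\Vdash A$ and $p\subseteq q$, then $q\Vdash A$.

\begin{lemma}\label{lem:positive}
For every $\vphi\in\Sigma$, $\thy$ proves
\[
\textup{(a)}\quad(p\Vdash\vphi)\lra\vphi\vee[p],\qquad\qquad
\textup{(b)}\quad(p\Vdash\inot\vphi)\lra(\vphi\ra[p]).
\]
\end{lemma}

\begin{proof}
Given (a), the left side of (b) says that $\vphi\vee[q]\ra[q]$ for all
$q\supseteq p$, and this is equivalent to $\vphi\ra[p]$. So (a) implies (b). We
prove (a) by induction on $\vphi$.

For atoms it holds by definition, for $\wedge$ by distributivity, and for
$\forall$ by (CD).

Let $\vphi$ be $\exists x\psi$. By (b) for $\psi$, the formula
$q\Vdash\forall x\inot\psi$ is equivalent to $\forall x(\psi\ra[q])$, that is, to
$\vphi\ra[q]$. So $p\Vdash\vphi$ is equivalent to the left side of
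\eqref{eq:key}, and (a) follows. If $\vphi$ is $\psi\vee\chi$, then
$q\Vdash\inot\psi\wedge\inot\chi$ is likewise equivalent to $\vphi\ra[q]$, and we
conclude in the same way.

Let $\vphi$ be $A\ra\psi$ with $A$ arithmetical. By the induction hypothesis,
$p\Vdash\vphi$ says that $A\vee[q]\ra\psi\vee[q]$ for all $q\supseteq p$. This
follows from $\vphi$, and also from $[p]$. Conversely, taking $q=p$ and using
$A\vee\inot A$, it yields $\vphi\vee[p]$.
\end{proof}

\subsection{Eliminating classical logic}

\begin{lemma}\label{lem:sound}
If $B$ follows from $A_1,\dots,A_k$ in classical predicate logic, without
identity axioms, then $\thy$ proves that every $p$ which forces $A_1,\dots,A_k$
forces $B$.
\end{lemma}

\begin{proof}
Since $\vee$ and $\exists$ are translated through their classical definitions, we
may assume that they do not occur. Classical logic is then given by the natural
deduction rules for $\wedge,\ra,\forall$ and the axioms $\inot\inot A\ra A$ for
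atomic $A$, because these rules propagate double negation elimination to compound
formulas (see \cite[\S2.3]{trsc00}).

We use induction on derivations. The rules for $\wedge$ and $\forall$ translate
into themselves. For $\ra$-elimination take $q=p$. For $\ra$-introduction,
monotonicity shows that every $q\supseteq p$ still forces the open assumptions.
Finally, an atom $A$ is a substitution instance of a member of $\Sigma$. By
Lemma~\ref{lem:positive}(b), $p\Vdash\inot\inot A$ is equivalent to the left side
of \eqref{eq:key} for $A$, and hence to $p\Vdash A$. So every $p$ forces
$\inot\inot A\ra A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
The identity axioms for the symbols of $\lang$ and the basic arithmetical axioms
are positive implications provable in $\thy$, so we may count them among the
$\theta_i$. Choose $\Sigma$ to contain the antecedents and consequents of
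$\theta_1,\dots,\theta_n,\theta$, and the finitely many formulas $y\prec x$ used
in the derivation. By Lemma~\ref{lem:positive}, for $\vphi,\psi\in\Sigma$ the
formula $\emptyset\Vdash\forall\vec x(\vphi\ra\psi)$ is equivalent to
\[
\forall\vec x\,\forall q\,\bigl(\vphi\vee[q]\ra\psi\vee[q]\bigr).
\]
This follows from $\forall\vec x(\vphi\ra\psi)$, and implies it on taking
$q=\emptyset$. Thus each of $\theta_1,\dots,\theta_n,\theta$ is equivalent in
$\thy$ to the statement that $\emptyset$ forces it. By Lemma~\ref{lem:sound}, it
remains to see that the induction axioms are forced.

Suppose that $p$ forces $A(0)$ and $\forall x(A(x)\ra A(x+1))$. Then
$p\Vdash A(x)$ implies $p\Vdash A(x+1)$. Induction in $\thy$ on the formula
$p\Vdash A(x)$ gives $p\Vdash\forall xA(x)$.

Similarly, suppose that $p$ forces the antecedent of $\TI(\prec,A)$, and that
$p\Vdash A(y)$ for all $y\prec x$. If $q\supseteq p$ forces $y\prec x$, then
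$y\prec x$ or $[q]$. In the first case $q\Vdash A(y)$ by monotonicity. In the
second $q\Vdash\bot$, so $q\Vdash A(y)$ by Lemma~\ref{lem:sound}. Hence $p$
forces $\forall y(y\prec x\ra A(y))$, and therefore $A(x)$. Transfinite induction
in $\thy$ on the formula $p\Vdash A(x)$ gives $p\Vdash\forall xA(x)$.
\end{proof}

\begin{remark}
For a predicate letter $X$, `$X$ is progressive' and `$X$ holds below $\alpha$'
are positive implications. So Gentzen's classical theorem on transfinite
induction up to each $\alpha<\varepsilon_0$ transfers to $\hya$, where any
formula may then be substituted for $X$. This recovers \cite[Theorem~1]{fnd20},
which we shall not need.
\end{remark}

\section{The Theory of Truth $\kfl$}\label{sec:kfl}

Let $\lang$ be $\lnat$ with a unary predicate $\T$. The formula $\Sent(u)$ says
that $u$ codes a sentence of $\lang$ without $\ra$. Dots mark operations on
codes, $t^\circ$ is the value of the closed term $t$, and $z(t/v)$ is the result
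of substituting $t$ for $v$ in $z$. In the axioms, $s,t$ range over codes of
closed terms, $x$, $y$ and $\dot\forall vz$ over codes of sentences, and $u$ over
all numbers. These restrictions are arithmetical side conditions, which we leave
implicit. We write $\F u$ for $\T\dot\neg u$.

\begin{definition}
$\kfl$ is $\hya(\lang)$ with the truth axioms\footnote{In \cite{fnd20}, (T2) is
displayed with numerals. We read it, and the axiom for $P$ in \S\ref{sec:schem},
as covering all closed terms, which the $\T$-schema asserted there requires. For
the same reason we identify $\bot$ with $0=1$ in coded formulas.}
\begin{align*}
\tag{T1}\T(s\doteq t)&\lra s^\circ=t^\circ\\
\tag{T2}\T(\dot\T t)&\lra\T t^\circ\\
\tag{T3}\T(\dot\neg x)&\lra\neg\T x\\
\tag{T4}\T(x\dvee y)&\lra\T x\vee\T y\\
\tag{T5}\T(\dot\forall vz)&\lra\forall t\,\T z(t/v)\\
\tag{T6}\T u&\ra\Sent(u).
\end{align*}
$\kf$ is $\pa(\lang)$ with the same truth axioms, except that \textup{(T3)} is
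replaced by
\begin{align*}
\tag{F1}\F(s\doteq t)&\lra s^\circ\ne t^\circ\\
\tag{F2}\F(\dot\T t)&\lra\F t^\circ\vee\neg\Sent(t^\circ)\\
\tag{F3}\F(\dot\neg x)&\lra\T x\\
\tag{F4}\F(x\dvee y)&\lra\F x\wedge\F y\\
\tag{F5}\F(\dot\forall vz)&\lra\exists t\,\F z(t/v).
\end{align*}
\end{definition}

This is the usual $\kf$ without the consistency axiom; cf.\
\cite[Ch.~15]{hal14}.\footnote{The comparison in \cite{fnd20} is made with a
version that has a primitive falsity predicate. As is well known, each version
defines the truth and falsity predicates of the other and leaves arithmetic
fixed. This is an instance of the diagonal construction recalled in
Lemma~\ref{lem:fix}.}

\begin{theorem}\label{thm:main}
$\kfl$ and $\kf$ prove the same positive implications. In particular, they prove
the same arithmetical sentences and the same sentences $\T\corn{A}$.
\end{theorem}

Consequently $\kfl$ shares the proof-theoretic ordinal $\vphi_{\varepsilon_0}0$
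of $\kf$. The two halves of the theorem are Propositions~\ref{prop:lower}
and~\ref{prop:upper}.

\subsection{Semantics}

Let $M$ be a model of $\pa$. Call $X\subseteq M$ a \emph{fixed point} if $(M,X)$
satisfies the truth axioms of $\kf$, and put
\[
X^*:=\{u\in M:\Sent(u)\text{ and }\dot\neg u\notin X\}.
\]
A state \emph{carries} the set that interprets $\T$ there. A \emph{fixed-point
model} is a Routley model over $M$ in which, for every $w$, one of $w,w^*$
carries a fixed point $X$ and the other carries $X^*$.

\begin{lemma}\label{lem:models}
The axioms \textup{(T1)--(T6)} hold in every fixed-point model.
\end{lemma}

\begin{proof}
Both $X$ and $X^*$ consist of sentences, so (T6) holds. For the other axioms it
suffices to check that the two sides agree at each state. At the state carrying
$X$, (T3) is the definition of $X^*$, and the others are axioms of $\kf$. At the
state carrying $X^*$, each (T$i$) is the result of negating both sides of (F$i$)
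for $X$.
\end{proof}

Over the standard numbers induction holds automatically, so $\kfl$ is sound for
fixed-point models over $\mathbb N$.

\subsection{Proof Theory: Lower Bound}

\begin{proposition}\label{prop:lower}
Every positive implication provable in $\kf$ is provable in $\kfl$.
\end{proposition}

\begin{proof}
Once biconditionals are split and side conditions are moved into antecedents, the
truth axioms of $\kf$ are positive implications. By Theorem~\ref{thm:transfer} it
suffices to derive (F1)--(F5) in $\kfl$.

By Lemma~\ref{lem:recapture}(ii) we may negate both sides of (T$i$) under its
side conditions. Move the negations inward by the De Morgan and double negation
laws, using Lemma~\ref{lem:recapture}(i) for the restricted quantifier in (T5).
Then replace $\neg\T$ by $\F$ on sentences, as (T3) allows. The result is (F$i$).
For $i=2$ this uses $\neg\T u\lra\F u\vee\neg\Sent(u)$. If $\Sent(u)$, that is
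(T3). Otherwise both sides hold, the left by contraposing (T6).
\end{proof}

\subsection{Proof Theory: Upper Bound}

For a fixed point $X$, let $\mathfrak H(X)$ be the fixed-point model with two
states, ordered by equality and exchanged by $*$, that carry $X$ and $X^*$. By
induction on formulas, the extension of a formula at either state is definable in
$(M,X)$, by a definition that does not depend on $M$ or $X$.

\begin{proposition}\label{prop:upper}
Every positive implication provable in $\kfl$ is provable in $\kf$.
\end{proposition}

\begin{proof}
Let $(M,X)\models\kf$. At each state of $\mathfrak H(X)$ the symbols
$\bot,\wedge,\vee,\ra,\forall,\exists$ are evaluated classically. As extensions
are definable in $(M,X)$, the induction axioms hold in $\mathfrak H(X)$. By
Lemma~\ref{lem:models}, so does all of $\kfl$. Evaluating at the state carrying
$X$, we see that a positive implication provable in $\kfl$ is true in $(M,X)$.
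Now apply the completeness theorem for classical logic.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Schematic extension}\label{sec:schem}

\subsection{The rules}

Add a unary predicate $P$ to the language and to the coded language. From now on
arithmetical formulas may contain $P$. The theories $\kfl(P)$ and $\kf(P)$ are
$\kfl$ and $\kf$ in the new language, with the axiom
$\T(\dot Pt)\lra Pt^\circ$. In addition $\kfl(P)$ has
$\forall x(Px\vee\neg Px)$, and $\kf(P)$ has $\F(\dot Pt)\lra\neg Pt^\circ$. In
fixed-point models $P$ has the same extension at all states. The proofs of
\S\ref{sec:kfl} apply unchanged to these theories.

Consider the following rules, where $A,\Gamma,\Delta$ are arithmetical, $\prec$
belongs to $\lnat$, and $B$ is arbitrary. Parameters are allowed throughout.
\[
\frac{A(P)}{A(B)}\ (\sub)\qquad
\frac{\Ra\forall x(B(x)\vee\neg B(x))\quad\ \Gamma(P)\Ra\Delta(P)}
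     {\Gamma(B)\Ra\Delta(B)}\ (\subcl)\qquad
\frac{\Ra\TI(\prec,P)}{\Ra\TI(\prec,B)}\ (\subti)
\]

\begin{definition}
$\kf^*$ is $\kf(P)$ with $\sub$, $\kfl^*$ is $\kfl(P)$ with $\subcl$, and
$\kfl^\dagger$ is $\kfl^*$ with $\subti$.
\end{definition}

The first system is Feferman's $\mathtt{Ref}^*(\pa(P))$ \cite{fef91}, and the
second is the one defined in \cite[\S5.1]{fnd20}. The third adds the inference
used in \cite[\S5.2]{fnd20}. There, transfinite induction for $P$ is turned into
transfinite induction for the whole language, in order to show that the ramified
truth predicates are classical. The rule $\subcl$ does not license this step,
since its first premiss has not been established. Adding $\subti$ preserves
soundness for fixed-point models over $\mathbb N$: if its premiss holds for every
interpretation of $P$, then $\prec$ is well-founded.

We shall use two facts. The first concerns Routley models.
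\begin{equation}\label{eq:const}
\parbox{0.85\textwidth}{If $\forall x(B\vee\neg B)$ holds in a model, then $B$
has the same extension at $w$ and $w^*$, and at $w$ and $v$ whenever $w\le v$.}
\end{equation}
Indeed, the hypothesis says that for every $w$ the extension at $w^*$ is included
in that at $w$, so the two are equal. Persistence along $w\le v$ and
$v^*\le w^*$ gives the rest.

The second is Kleene's normal form theorem \cite[Lemma~V.1.4]{sim09}: for each
arithmetical formula $\vphi(X)$ of second-order arithmetic there is an
arithmetical $\vartheta$, with the same parameters but without $X$, such that
$\mathbf{ACA}_0$ proves
$\vphi(X)\lra\exists h\forall k\,\vartheta(\chi_X\res k,h\res k)$. Here $\chi_X$
is the characteristic function of $X$. We merge the two functions into
$f=2h+\chi_X$. For a function or finite sequence $f$, let
$D(f):=\{i:f(i)\text{ is odd}\}$, and call a function $f$ a \emph{path} through
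$U$ if $U(f\res k)$ for all $k$. `Definable' will always allow parameters. The
definable sets of a structure with full induction satisfy $\mathbf{ACA}_0$. So
for each $\vphi(X)$ there is an arithmetical $U(\sigma)$, containing $P$ only if
$\vphi$ does, such that in every such structure and for every definable $X$,
\begin{equation}\label{eq:nf}
\vphi(X)\quad\text{iff}\quad
X=D(f)\text{ for some definable path $f$ through $U$}.
\end{equation}

\subsection{Proof-theoretic analysis}

\begin{theorem}\label{thm:schem}
$\kfl^\dagger$ and $\kf^*$ prove the same positive implications. In particular,
they have the same arithmetical theorems and the same ordinal $\Gamma_0$.
\end{theorem}

\begin{proof}
\emph{Lower bound.} Let $\mathbf K$ be $\kf(P)$ together with every schema
$\TI(\prec,\cdot)$ all of whose instances are provable in $\kfl^\dagger$. As in
Proposition~\ref{prop:lower}, Theorem~\ref{thm:transfer} shows that
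$\kfl^\dagger$ proves every positive implication provable in $\mathbf K$. So it
suffices to show that $\mathbf K$ is closed under $\sub$. This is the standard
reduction of substitution to bar induction.

Let $\mathbf K\vdash A(P)$, and let $U$ be given by \eqref{eq:nf} for
$\neg A(X)$. Let $\tau\prec\sigma$ say that $\tau$ extends the sequence $\sigma$
by one term, and that $\sigma$ and all its initial segments satisfy $U$. In any
structure with full induction,
\begin{equation}\label{eq:bar}
A(X)\text{ for all definable }X\quad\text{iff}\quad
\TI(\prec,Y)\text{ for all definable }Y.
\end{equation}
For if $f$ is a definable path through $U$, then $\TI(\prec,Y)$ fails for the
complement $Y$ of the set of all $f\res k$. Conversely, if $\TI(\prec,Y)$ fails,
then choosing least witnesses gives a definable descending sequence outside $Y$,
whose union is a path through $U$.

Now $A(P)$ is arithmetical, so $\kfl^\dagger$ proves it. By $\subcl$ it proves
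$A(C)$ for every arithmetical $C$. By \eqref{eq:bar} these formulas imply
$\TI(\prec,P)$ in Peano arithmetic with the predicate $P$, which is contained in
$\kfl^\dagger$. By $\subti$, the schema $\TI(\prec,\cdot)$ belongs to
$\mathbf K$. By \eqref{eq:bar} again, $\mathbf K\vdash A(B)$ for every $B$.

\emph{Upper bound.} We show by induction on derivations that every sequent
derivable in $\kfl^\dagger$ holds in $\mathfrak H(X)$ for all
$(M,P,X)\models\kf^*$. Only the two substitution rules are new. By the induction
hypothesis and completeness, their arithmetical premiss is a theorem of $\kf^*$.
By $\sub$, it is true of every set definable in $(M,P,X)$, and in particular of
the extension of $B$ at either state. This verifies $\subti$. For $\subcl$, the
two extensions coincide by \eqref{eq:const}, so the conclusion is evaluated
classically with this set in place of $P$. We finish as in
Proposition~\ref{prop:upper}.
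\end{proof}

\subsection{The restricted rule}

It remains to show that $\kfl^\dagger$ cannot be replaced by $\kfl^*$ in
Theorem~\ref{thm:schem}. Nothing above depends on this subsection.

\begin{theorem}\label{thm:collapse}
$\kfl^*$ and $\kf$ prove the same sentences of $\lnat$.
\end{theorem}

The idea is that a provably classical formula and its negation both have positive
definitions, and that $\kf$ can already define truth relative to such a pair. In
a model of $\kf$ or $\kf(P)$, call a relation \emph{positive} if a positive
formula with parameters defines it. The first lemma is well known; see
\cite{can89,hal14}.

\begin{lemma}\label{lem:fix}
Let $\Psi(\vec x,Z)$ be a positive formula with a new, non-arithmetical predicate
$Z$. In every model of $\kf$ or $\kf(P)$ there is a positive relation $G$ with
$\forall\vec x\,(G(\vec x)\lra\Psi(\vec x,G))$.
\end{lemma}

\begin{proof}
Code formulas after rewriting them with $\neg,\vee,\forall$. By induction on
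$\vphi$, the truth axioms give
$\T\corn{\vphi}(\vec t/\vec v)\lra\vphi(\vec t^{\,\circ})$, first for
arithmetical formulas together with their negations, and then for positive
formulas. The diagonal construction gives a positive formula $G(\vec x)$ that is
equivalent to the result of replacing each $Z(\vec y)$ in $\Psi$ by
$\T\corn{G(\dot{\vec y})}$, and hence to $\Psi(\vec x,G)$. Parameters are carried
along as further variables.
\end{proof}

The second lemma adapts the tree proof of the separation theorem for analytic
sets, in the version for monotone sets due to Dyck (see \cite[\S28]{kec95}).

\begin{lemma}\label{lem:monotone}
Let $(M,P,E)\models\kf(P)$, and let $C(n,X)$ be a first-order formula in the
arithmetical vocabulary and $X$, with parameters. Suppose that $C(n,X)$ implies
$C(n,Y)$ for all $n$ and all fixed points $X\subseteq Y$ definable in $(M,P,E)$.
Then $\{n:C(n,E)\}$ is positive.
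\end{lemma}

\begin{proof}
Let $U(n,\sigma)$ and $V(n,\tau)$ be given by \eqref{eq:nf} for `$X$ is a fixed
point and $C(n,X)$' and for `$X$ is a fixed point and $\neg C(n,X)$'. By
Lemma~\ref{lem:fix} there is a positive $G$ such that $G(n,\sigma,\tau)$ is
equivalent to
\[
U(n,\sigma)\ \wedge\ D(\sigma)\subseteq E\ \wedge\
\bigl(V(n,\tau)\wedge D(\sigma)\subseteq D(\tau)\ra
\exists a\forall b\,G(n,\sigma\cat a,\tau\cat b)\bigr).
\]
We claim that $C(n,E)$ iff $G(n,\langle\rangle,\langle\rangle)$.

Suppose that $C(n,E)$ holds and $G(n,\langle\rangle,\langle\rangle)$ fails. Take
a definable path $f$ through $U(n,\cdot)$ with $D(f)=E$. The first two conjuncts
above hold for every $\sigma=f\res k$. So if $G(n,f\res k,\tau)$ fails, then
$V(n,\tau)$ and $D(f\res k)\subseteq D(\tau)$ hold, and
$G(n,f\res(k+1),\tau\cat b)$ fails for some $b$. Choosing the least $b$ at each
step defines a path $g$ through $V(n,\cdot)$ with $E\subseteq D(g)$. Then $D(g)$
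is a definable fixed point with $\neg C(n,D(g))$, contrary to the hypothesis.

Suppose that $G(n,\langle\rangle,\langle\rangle)$ holds and $C(n,E)$ fails. Take
a definable path $g$ through $V(n,\cdot)$ with $D(g)=E$. If
$G(n,\sigma,g\res k)$ holds and $\sigma$ has length $k$, then $U(n,\sigma)$ and
$D(\sigma)\subseteq D(g\res k)$ hold, and so does
$G(n,\sigma\cat a,g\res(k+1))$ for some $a$. Choosing the least $a$ at each step
defines a path $f$ through $U(n,\cdot)$ with $D(f)\subseteq E$. Then $D(f)$ is a
definable fixed point with $C(n,D(f))$, again contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Call $(M,P,X,Y)$ \emph{good} if it satisfies full induction and $X\subseteq Y$
are fixed points over $(M,P)$. For a good structure we define a fixed-point model
$\mathfrak Z(X,Y)$. Its states are the pairs $(i,\pm)$ with $i\in\mathbb Z$, and
$(i,\pm)^*=(i,\mp)$. Apart from reflexivity, the order is given by
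\[
(i,+)\le(j,+)\quad\text{and}\quad(j,-)\le(i,-)
\qquad\text{for $i$ even and $|i-j|=1$}.
\]
The states $(i,+)$ and $(i,-)$ carry $X$ and $X^*$ if $i\le0$, and $Y$ and $Y^*$
if $i>0$. These sets increase along $\le$, since $X\subseteq Y$ and
$Y^*\subseteq X^*$. Each state has finitely many states above it, so the
extension of a formula at a state is definable in $(M,P,X,Y)$. Hence induction
holds in $\mathfrak Z(X,Y)$, and by Lemma~\ref{lem:models} so does $\kfl(P)$.

We show by induction on derivations that every sequent derivable in $\kfl^*$
holds in all these models. Assume this for both premisses of $\subcl$. Write
$B^X$ for the extension of $B$ at the state of $\mathfrak H(X)$ that carries $X$,
suppressing parameters.

\emph{Step 1: in every good structure, $B^X=B^Y$, and this set is the extension
of $B$ at every state of $\mathfrak Z(X,Y)$.} By \eqref{eq:const}, $B$ has the
same extension at all states. By induction on formulas, a formula in which $\ra$
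is nested at most $d$ times is evaluated at $(i,\pm)$ as in $\mathfrak H(X)$ when
$i\le-d$, and as in $\mathfrak H(Y)$ when $i>d$. The point is that $\neg$ does
not change $i$, and $\ra$ changes it by at most one. So the common extension
equals both $B^X$ and $B^Y$.

\emph{Step 2: if $(M,P,X,Y)$ is good and $Q=B^X$, then $(M,Q)$ expands to a model
of $\kf(P)$.} Any fixed points $X'\subseteq Y'$ definable in $(M,P,X)$ form a
good structure, so $B^{X'}=B^{Y'}$ by Step~1. By Lemma~\ref{lem:monotone}, both
$Q$ and its complement are positive in $(M,P,X)$. Every sentence has exactly one
of the forms treated by the biconditional truth axioms of $\kf(P)$. Hence all the
truth axioms follow from a single equivalence $\T u\lra\Phi(u,\T)$, where $\Phi$
says that $u$ is a sentence of one of these forms and that the corresponding
right side holds. In $\Phi(u,Z)$, replace $Pt^\circ$ and $\neg Pt^\circ$ by the
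positive definitions of $t^\circ\in Q$ and $t^\circ\notin Q$. Then
Lemma~\ref{lem:fix} gives a fixed point $G$ over $(M,Q)$. As $Q$ and $G$ are
definable in $(M,P,X)$, the structure $(M,Q,G)$ satisfies full induction.

\emph{Step 3: the conclusion of $\subcl$ holds.} The structure $(M,Q,G,G)$ is
good. By the assumption on the second premiss, $\Gamma(P)\Ra\Delta(P)$ is
therefore classically true in $(M,Q)$. Since $B$ has the constant extension $Q$
in $\mathfrak Z(X,Y)$, the sequent $\Gamma(B)\Ra\Delta(B)$ holds there. This
completes the induction.

Finally, let $(M,E)\models\kf$. Applying Lemma~\ref{lem:fix} to $\Phi$, with $P$
read as the empty set, gives a good structure $(M,\emptyset,G,G)$. So every
sentence of $\lnat$ provable in $\kfl^*$ is true in $M$, and by completeness it
is provable in $\kf$. Conversely, $\kf(P)$ defines a truth predicate for $\kf$ by
Lemma~\ref{lem:fix}, and its arithmetical theorems are provable in $\kfl(P)$ by
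Proposition~\ref{prop:lower}.
\end{proof}

Thus $\kfl^*$ has ordinal $\vphi_{\varepsilon_0}0$, and by \cite{fef91} it is
strictly weaker than $\kf^*$.

\section{Laws of Truth and the Conditional}

The proof of Theorem~\ref{thm:main} gives each part of $\hype$ a definite task.
The De Morgan negation turns the laws of truth into laws of falsity. The constant
domain law ensures that the translation respects positive formulas. Some
non-intuitionistic principle is needed here, since intuitionistic fixed-point
theories for strictly positive operators are conservative over Heyting arithmetic
\cite{ara11}. The conditional is what makes $p\Vdash A$ a formula of the object
language, and hence subject to induction. This is the step that $\pkf$ cannot
take. At no point is the truth predicate applied to a sentence containing the
conditional, which explains why $\kfl$ matches $\kf$ without any truth axiom for
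that connective.

\end{document}
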